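\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Scalar field on a rotating hairy black hole: mode stability, growing quasibound states and the exact range of superradiant instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically when a test scalar field of mass $\mu$ has exponentially growing modes on the rotating black hole with Horndeski hair $h\le0$. For $\mu=0$ we prove that there are none, for all spins, hair parameters and multipoles. For a subextremal black hole with horizon angular velocity $\Omega_H>0$, we prove that growing modes of azimuthal number $m\ge1$ exist if and only if $0<\mu<\mu_c$, where $\mu_c>m\Omega_H$ is the mass of the nodeless scalar cloud. For $\mu>m\Omega_H$ their number equals the number of clouds heavier than $\mu$. For $0<\mu\le m\Omega_H$ there are infinitely many in every multipole, and we find their asymptotic frequencies. Each of these rotating black holes is therefore unstable for every positive mass. The ratio $\mu_c/(m\Omega_H)$ tends monotonically to an explicit limit as $m\to\infty$, and its supremum over the family is $2\sqrt2-1$, compared with $\sqrt3$ for Kerr. The results include Kerr, where they prove a conjecture of Shlapentokh-Rothman.
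\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The first test of the stability of a black hole is whether its perturbations have modes that grow exponentially in time \cite{RW}. Rotation makes this question hard, because superradiance destroys the positivity of the conserved energy. For massless fields on Kerr, Whiting \cite{Whiting} excluded growing modes by an integral transformation. His result was later extended to real frequencies and to extremal spin \cite{SRreal,TdC}, and has recently been reinterpreted \cite{PV}. Hintz has now proved mode stability for scalar waves on Kerr--de~Sitter by a direct method \cite{Hintz}, and has also treated perturbations of Kerr--Newman \cite{HintzKN}. In all these cases the radial metric function is a polynomial. Mode stability cannot be taken for granted on other backgrounds, since Moschidis \cite{Moschidis} constructed modifications of Kerr for which it fails.

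A massive field behaves differently, because its quasibound states (QBSs) can be amplified by superradiance. This is known from approximate and numerical calculations on Kerr \cite{DDR,ZE,Detweiler,Dolan}, which indicate that the instability ends at the mass of the heaviest stationary scalar cloud \cite{HodCloud,RRB}. Less has been proved. Upper bounds on the unstable masses are given in \cite{Beyer,HodBound}. Shlapentokh-Rothman \cite{SR} constructed growing modes for masses in intervals of unspecified length adjacent to cloud masses. He conjectured that a whole interval $(m\Omega_H,m\Omega_H+\epsilon)$ consists of unstable masses. The recent work \cite{Chen} characterizes the existence of clouds as the spin varies, and again obtains growing modes near a cloud.

Beyond general relativity, a static black hole with logarithmic hair $h$ was found in Horndeski theory \cite{Bergliaffa}, and its rotating counterpart was generated in \cite{Walia}. An approximate analysis \cite{Jha} suggested that the hair does not change the condition for superradiant instability. Lei, Yang and Kuang \cite{LYK} then computed the fundamental quasinormal modes (QNMs) and QBSs with $\ell\le1$ numerically, for selected parameters with $h\le0$. They found no unstable massless mode. For $\mu M=0.4$ and $\ell=m=1$ they divided the parameter plane into a stable and an unstable region.

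In this paper we decide the existence of growing modes on this background for every mass and azimuthal number, over the whole subextremal range with $h\le0$. Theorem~\ref{thm1} proves massless mode stability. Theorem~\ref{thm2} gives the exact interval of unstable masses and counts the growing modes. Theorem~\ref{thm3} gives sharp bounds on the end of this interval. To our knowledge, Theorem~\ref{thm2} has not been proved before even for Kerr.

Several ingredients come from earlier work. At real frequency we use the strategy of Hintz \cite{Hintz}: one splits the exterior at the corotation radius and obtains opposite signs there for the derivative of the modulus of the radial function. His currents rest on polynomial inequalities for Kerr--de~Sitter. We use instead a monotonicity lemma and a division by a static solution, which accommodate the logarithmic hair and the threshold $\omega=\mu$. Passing from real to complex frequencies by continuity in the spin is standard (see \cite{Hintz}). The direction in which a mode crosses the real axis at a cloud was found for Kerr in \cite{SR}.

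Sec.~\ref{sec2} sets up the mode problem. Sec.~\ref{sec3} treats first the QNMs and then the QBSs. Sec.~\ref{sec4} summarizes the results and their limits.

\section{Background geometry and setup of the mode problem}\label{sec2}

The metric of \cite{Walia} is
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}(A\,d\varphi-a\,dt)^2,
\end{equation}
where $a\ge0$, $b=-h\ge0$ and
\begin{equation}
A=r^2+a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=A-rg,\qquad g=2M+b\ln\frac{r}{2M}.
\end{equation}
The event horizon $r_+$ is the largest positive root of $\Delta$, and $\Omega_H=a/(r_+^2+a^2)$. A prime denotes $d/dr$. We have $\Delta'=2r-g-b$ and $\Delta''=2-b/r$. With $\alpha=a^2/r_+^2$, the condition $\Delta'(r_+)\ge0$ reads
\begin{equation}\label{range}
\alpha+b/r_+\le1,
\end{equation}
and the black hole is subextremal when the inequality is strict. Every triple $(r_+,a,b)$ obeying \eqref{range} arises from some $M\ge r_+/2$. When we vary $a$ we keep $r_+$ and $b$ fixed. For $r\ge r_+$,
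\begin{equation}\label{geom}
g>0,\qquad \Delta''\ge1+\alpha,\qquad \Delta\ge\tfrac12(1+\alpha)(r-r_+)^2,\qquad \Delta'^2\ge2\Delta .
\end{equation}
The last inequality follows from $(\Delta'^2-2\Delta)'=2\Delta'(\Delta''-1)$.

With $\Phi=e^{-i\omega t+im\varphi}R(r)S(\theta)$, the equation $(\Box-\mu^2)\Phi=0$ separates into
\begin{gather}
\Delta(\Delta R')'+QR=0,\qquad Q=K^2-\Delta(\Lambda+\mu^2r^2),\qquad K=A\omega-am,\label{rad}\\
LS\equiv-\frac{(\sin\theta\,S_\theta)_\theta}{\sin\theta}+\left[\frac{(m-a\omega\sin^2\theta)^2}{\sin^2\theta}+a^2\mu^2\cos^2\theta\right]S=\Lambda S,\label{ang}
\end{gather}
with $Se^{im\varphi}$ regular on the sphere. Complex conjugation maps $(m,\omega)$ to $(-m,-\bar\omega)$, so we take $m\ge0$. We write
\[
\omega_c=m\Omega_H,\qquad \sigma=\omega-\omega_c .
\]
The operator $L$ is the associated Legendre operator plus the bounded function $-2am\omega+a^2\omega^2\sin^2\theta+a^2\mu^2\cos^2\theta$. For real $\omega$ its eigenvalues $\Lambda_\ell$, $\ell\ge m$, are real and simple. Each is therefore holomorphic in $(\omega,\mu^2)$ near real values.

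Define the tortoise coordinate by $dx=A\,dr/\Delta$ and $x(2r_+)=0$. Then $u=\sqrt A\,R$ obeys
\begin{equation}\label{schr}
u_{xx}+Vu=0,\qquad V=\Big(\omega-\frac{am}{A}\Big)^2-F(\Lambda+\mu^2r^2+\eta),\qquad F=\frac{\Delta}{A^2},\qquad \eta=\frac{rA\Delta'+(a^2-2r^2)\Delta}{A^2}.
\end{equation}
The function $\eta$ is bounded and vanishes at infinity. We have $V\to\sigma^2$ as $x\to-\infty$ and $V\to\omega^2-\mu^2$ as $x\to\infty$. By \eqref{geom} these limits are uniform in $a$, up to and including extremality.

We use the following standard facts \cite{Coppel,Olver}.
\begin{itemize}
\item If the limit of $V$ at one end is not in $[0,\infty)$, then up to a factor there is exactly one solution bounded at that end, and it decays exponentially. Locally in the parameters it can be chosen holomorphic in $(\omega,\Lambda,\mu^2)$ and jointly continuous with $a$. We call it $u_H$ at the horizon and $u_\infty$ at infinity. Both exist when $\Im\omega>0$.
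\item In the subextremal case $V-\sigma^2=O(F)$ decays exponentially at the horizon. We then normalize $u_H\sim e^{-i\sigma x}$. By its Volterra equation, this ingoing solution extends holomorphically across the real $\omega$ axis.
\item For $\mu=0$ we have $V-\omega^2=O(x^{-2})$ at infinity, and $u_\infty\sim e^{i\omega x}$ is continuous in all parameters for $\Im\omega\ge0$, $\omega\ne0$.
\end{itemize}
For real $\omega$ and $\Lambda$, conservation of flux gives
\begin{equation}\label{flux}
\Im(\bar u_H\,\partial_xu_H)=\omega_c-\omega .
\end{equation}
We also use repeatedly that $|u|^2$ is convex wherever $\Re V\le0$, because
\begin{equation}\label{convex}
(|u|^2)_{xx}=2|u_x|^2-2\Re V\,|u|^2 .
\end{equation}

A \emph{growing mode} is a pair $(\omega,\Lambda)$, with $\Im\omega>0$ and $\Lambda$ an eigenvalue of $L$, at which the Wronskian $W=u_H\partial_xu_\infty-u_\infty\partial_xu_H$ vanishes. The QNM and QBS boundary conditions coincide in the upper half plane, so this definition covers both. The first lemma is an analogue of Howard's semicircle theorem \cite{Howard}.

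\begin{lemma}\label{disc}
Every growing mode satisfies $|\omega|^2<\omega_c\Re\omega$. In particular, there are none if $am=0$.
\end{lemma}

\begin{proof}
Put $f=RS$. Integrals over the exterior are taken with the measure $\sin\theta\,dr\,d\theta$, and $\mathcal D[f]=\int(\Delta|f_r|^2+|f_\theta|^2)$. Integration by parts shows that $\omega$ is a root of the real quadratic polynomial
\begin{equation}\label{pencil}
\mathcal P(\xi)=\int\left[\frac{(A\xi-am)^2}{\Delta}-\frac{(m-a\xi\sin^2\theta)^2}{\sin^2\theta}-\mu^2\Sigma\right]|f|^2-\mathcal D[f].
\end{equation}
The first two terms in the bracket equal $\Gamma(\xi-m\varpi)^2-m^2\Sigma^2/(\Gamma\Delta\sin^2\theta)$, where
\[
\Gamma=\frac{A^2}{\Delta}-a^2\sin^2\theta>0,\qquad 0\le\varpi=\frac{a(A-\Delta)}{\Gamma\Delta}\le\frac aA\le\Omega_H .
\]
Hence $\langle(\omega-m\varpi)^2\rangle$ is real and positive, the average being taken with weight $\Gamma|f|^2$. The imaginary part gives $\Re\omega=m\langle\varpi\rangle$. The real part then gives $|\omega|^2<m^2\langle\varpi^2\rangle\le\omega_c\Re\omega$.
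\end{proof}

Angular eigenvalues may collide at complex $\omega$, so multiplicity needs a definition. Near a growing mode $(\omega_0,\Lambda_0)$ put $\mathcal W(\omega)=\prod_jW(\omega,\Lambda^{(j)}(\omega))$. The product runs over the eigenvalues of $L$ near $\Lambda_0$, with algebraic multiplicity. This is the determinant of $W(\omega,L)$ on the range of a Riesz projection, so it is holomorphic in $\omega$ and continuous in $(a,\mu)$ \cite{Kato}. The multiplicity of the mode is the order of the zero of $\mathcal W$ at $\omega_0$.

\begin{lemma}\label{persist}
Growing modes are isolated. Under a small change of $(a,\mu)$, each of them persists with the same total multiplicity.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem it suffices to show that $\mathcal W\not\equiv0$. Otherwise $W$ vanishes identically along some local eigenvalue branch. For $\omega$ in a large half disc, the spectrum of $L$ stays within a fixed distance of the numbers $\ell(\ell+1)$, whose gaps tend to infinity. The branch thus belongs to a finite isolated group of eigenvalues, which are the roots of a polynomial with holomorphic coefficients. We can continue it, avoiding a discrete set, to points of the upper half plane with $|\omega|>\omega_c$. The identity $W=0$ survives the continuation, contrary to Lemma~\ref{disc}.
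\end{proof}

\section{Results on the modes and their eigenfrequencies}\label{sec3}

\subsection{Quasinormal modes}

\begin{theorem}\label{thm1}
For $\mu=0$, no black hole with $h\le0$, subextremal or extremal, has a growing mode.
\end{theorem}

The main step concerns real frequencies. For real $\omega\ne0$ with $|\omega|\ge\mu$, we call $u$ \emph{outgoing} if $u_x/(\sqrt V u)\to i\operatorname{sgn}\omega$ as $x\to\infty$. We allow a mass here because the case $\omega=\mu$ is needed in the next subsection.

\begin{proposition}\label{real}
Let the black hole be subextremal, let $\omega\neq0$ be real with $|\omega|\ge\mu\ge0$, and let $\Lambda$ be an eigenvalue of $L$. Then $u_H$ is not outgoing.
\end{proposition}

The proof uses the following lemma. It is related to Hartman's monotonicity theorems \cite{Hartman} and to invariant disc estimates for the Riccati equation \cite{FS}.

\begin{lemma}\label{mono}
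Let $v_{ss}+k^2v=0$ on $(s_1,s_2)$, with $k$ smooth and positive. Suppose that $\gamma=k_s/(2k^2)$ is positive and nonincreasing, and that $v_s/(kv)\to\pm i$ as $s\to s_2$. Then $|v|$ is nonincreasing.
\end{lemma}

\begin{proof}
Put $\rho=|v|^2$ and $D=|v_s\mp ikv|^2/k$. The flux $\Im(\bar vv_s)=k\rho\,\Im[v_s/(kv)]$ is constant, so $k\rho$ is bounded near $s_2$. Hence $D\to0$ and $\rho_s\to0$ there. Since $D$ differs from $|v_s|^2/k+k\rho$ by a constant, $D_s=-\gamma\rho_{ss}$.

Thus $H=D+\gamma\rho_s$ satisfies $H_s=\gamma_s\rho_s$ and $H\to0$. Integration gives $|H(s)|\le\gamma(s)\sup_{(s,s_2)}|\rho_s|$, so $H/\gamma\to0$. Finally $(H/\gamma)_s=-\gamma_sD/\gamma^2\ge0$. Therefore $H\le0$, and $\rho_s\le-D/\gamma\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{real}]
Suppose $u_H$ is outgoing. Its flux then has the sign of $\omega$, so \eqref{flux} forces $0<\omega<\omega_c$. Hence $K=\omega(r^2-r_0^2)$ for some $r_0>r_+$. Since $2a\omega<m$, Eq.~\eqref{ang} gives
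\begin{equation}\label{Lam}
\Lambda\ge m(m+1)-2am\omega>1,\qquad \Lambda\ge(m-a\omega)^2=\omega^2r_0^4/a^2\ge\omega^2r_0^2 .
\end{equation}

\emph{Step 1: the horizon side.} Put $B=\Delta(\Lambda+\mu^2r^2)$. On $(r_+,r_0)$ the function $Q=K^2-B$ has $Q'<0$ and a single zero $r_1$. On $(r_+,r_1)$ we have $|K|\ge\sqrt{\Lambda\Delta}$. Using \eqref{geom}, \eqref{Lam} and $K'=2\omega r$, we find there
\begin{align*}
-(\Delta Q')'&=(\Delta B')'+2\Delta'|K|K'+2\Delta(|K|K''-K'^2)\\
&\ge\Lambda(\Delta'^2+\Delta\Delta'')+4\sqrt2\,\omega^2r^2\Delta-8\omega^2r^2\Delta\ \ge\ (4\sqrt2-5)\,\omega^2r^2\Delta>0 .
\end{align*}
So $-\Delta Q'/(4Q^{3/2})$ is positive and increasing in $r$. Lemma~\ref{mono} applies with $ds=-dr/\Delta$, $k=\sqrt Q$ and $v=R$, and gives $(|R|^2)'(r_1)\ge0$. On $(r_1,r_0)$ we have $Q<0$, so $\Delta(|R|^2)'$ is strictly increasing. Therefore
\begin{equation}\label{left}
(|R|^2)'(r_0)>0 .
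\end{equation}

\emph{Step 2: the function $\Delta$ beyond $r_0$.} From now on $r>r_0$. Put $y=r-r_0$ and $r_\tau=(1-\tau)r_0+\tau r$. Taylor's formula gives
\begin{equation}\label{E}
E\equiv\frac{\Delta}{y^2}=\frac{\Delta(r_0)}{y^2}+\frac{\Delta'(r_0)}{y}+1-b\int_0^1\frac{1-\tau}{r_\tau}\,d\tau .
\end{equation}
Since $b<r_0$, we have $E>1/2$. Let $\phi(\xi)=e^\xi/(1+e^\xi)^2$ and substitute $\tau=e^\xi/(1+e^\xi)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{Eprime}
rE'\le\int_0^1\frac{\tau(1-\tau)rr_0}{r_\tau^2}\,d\tau=\int_{\mathbb R}\phi(\xi)\,\phi\Big(\xi+\ln\frac r{r_0}\Big)d\xi\le\int_{\mathbb R}\phi^2d\xi=\frac16 .
\end{equation}

\emph{Step 3: a static solution.} Let $(\Delta\psi')'=\Lambda\psi$ with $\psi(r_0)=1$ and $\psi'(r_0)=0$. Then $\psi$ is positive and increasing. The function $z=\Delta\psi'/(y\psi)$ satisfies
\[
yz'=\Lambda-z-z^2/E,\qquad z(r_0)=\Lambda,\qquad z'(r_0)=0 .
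\]
We claim that
\begin{equation}\label{z}
\tfrac12\le z\le\Lambda,\qquad rz'\le z/6 .
\end{equation}
The upper bound on $z$ follows from $(yz)'\le\Lambda$. The lower bound holds because $z'>0$ wherever $z=1/2$. For $w=z'/z$, differentiation gives
\[
y(w'+w^2)+2w=\frac zE\Big(\frac{E'}E-2w\Big),
\]
and $E'/E\le1/(3r)$ by \eqref{Eprime}. At a first point with $rw=1/6$ we would have $yw'\le-2w$, hence $(rw)'\le w(1-2r/y)<0$. This is impossible, which proves \eqref{z}.

\emph{Step 4: the mass term.} Define $P=(K^2-\mu^2r^2\Delta)/y^2$. By \eqref{E},
\begin{equation}\label{P}
P=(\omega^2-\mu^2)(r+r_0)^2+\mu^2\left[r_0(2r+r_0)+b\int_0^1(1-\tau)\frac{r^2}{r_\tau}\,d\tau-\Delta'(r_0)\frac{r^2}{y}-\Delta(r_0)\frac{r^2}{y^2}\right].
\end{equation}
Each term, taken with its sign and divided by $2r+r_0$, is nondecreasing. (For the term with $\Delta'(r_0)$, note that $y(2r+r_0)/r^2=2-r_0/r-r_0^2/r^2$ increases.) Also $y^2P\ge\omega^2r^3g-O(r^2)$ at infinity. So there is $r_2\ge r_0$ with $P\le0$ on $(r_0,r_2]$ and $P>0$ beyond. For $r>r_2$ put $Y=P^{-1/2}$. The monotonicity of $P/(2r+r_0)$ gives
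\begin{equation}\label{chi}
\chi\equiv-\frac{rY'}{Y}=\frac{rP'}{2P}\ge\frac{r}{2r+r_0}>\frac13 .
\end{equation}

Next we show that $rP''\le P'$. This inequality holds for $(r+r_0)^2$. It holds for $r^2/r_\tau$, whose first two derivatives are $r(2c+\tau r)/r_\tau^2$ and $2c^2/r_\tau^3$ with $c=(1-\tau)r_0$. The remaining terms in the bracket sum to an increasing concave function, because $r^2/y=r+r_0+r_0^2/y$ and $2r_0-\Delta'(r_0)=g(r_0)+b>0$. Together with \eqref{chi} this gives $2PP''\le3P'^2$, that is, $Y''\ge0$.

\emph{Step 5: the far side.} Put $v=R/\psi$ and $ds=dr/(\Delta\psi^2)$. Then \eqref{rad} becomes $v_{ss}+\psi^4y^2P\,v=0$. For $r>r_2$ we have $k=\psi^2y\sqrt P$ and
\[
\gamma=\frac{k_s}{2k^2}=zY+\frac E2(Y-yY')>0,\qquad \gamma'=z'Y+zY'+\frac{E'}2(Y-yY')-\frac E2\,yY'' .
\]
By \eqref{Eprime}, \eqref{z}, \eqref{chi} and $Y''\ge0$,
\[
\frac{r\gamma'}{Y}\le z\Big(\frac16-\chi\Big)+\frac1{12}\Big(1+\frac{y\chi}{r}\Big)\le\frac1{12}\Big(2-\chi\,\frac{5r+r_0}{r}\Big)\le-\frac{y}{12(2r+r_0)}<0 .
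\]
At infinity $A\sqrt V\sim y\sqrt P$, and this grows at least like $r^{3/2}$. Hence
\[
\frac{v_s}{kv}=\frac{Au_x/u-r\Delta/A-yz}{y\sqrt P}\to i .
\]
Lemma~\ref{mono} now gives $(|v|^2)_s\le0$ at $r_2$. Between $r_0$ and $r_2$ the function $|v|^2$ is convex in $s$, so $(|v|^2)_s\le0$ at $r_0$ too. As $\psi'(r_0)=0$, this contradicts \eqref{left}.
\end{proof}

To pass to complex frequencies we must prevent modes from escaping to $\Lambda=\infty$ or to $\omega=0$. We use an ODE version of the red-shift and $r^p$ estimates of Dafermos and Rodnianski \cite{DR}.

Consider a growing mode of a subextremal black hole, and put $\nu=\Re\Lambda$. At the horizon take $(s,k)=(-x,\sigma)$. At infinity, if $\mu=0$, take $(s,k)=(x,\omega)$. In both cases $v=e^{-iks}u$ satisfies
\[
v_{ss}+2ikv_s=(\nu F+\mathcal E)v,\qquad \mathcal E=k^2-V-\nu F=O(F).
\]
The Volterra equation shows that $v$ is bounded and $v_s=O(F)$ as $s\to\infty$. Choose $X$ so large that $F_s\le-F^{3/2}$ for $s\ge X$. If $\nu>0$ and $|\mathcal E|\le\frac14\sqrt\nu F$ there, then
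\begin{equation}\label{tail}
\int_X^\infty\big(|v_s|^2+\nu F|v|^2\big)ds\le4\nu\,F^{1/2}|v|^2\big|_{s=X}.
\end{equation}
Indeed, $G=\nu F^{1/2}|v|^2-F^{-1/2}|v_s|^2$ tends to zero, and
\[
G_s=\frac{F_s}{2F^{3/2}}\big(|v_s|^2+\nu F|v|^2\big)-\frac{4\Im k\,|v_s|^2+2\Re(\mathcal Ev\bar v_s)}{F^{1/2}}\le-\frac14\big(|v_s|^2+\nu F|v|^2\big).
\]

\begin{lemma}\label{bounded}
Fix $m\ge1$. Let $(a,\mu)$ range over a compact set of subextremal parameters, on which either $\mu=0$ throughout or $\mu>\omega_c$ throughout. Then the values of $\Lambda$ at growing modes are bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{disc}, $|\omega|\le\omega_c$. So $\Im\Lambda$ is bounded, $\nu$ is bounded below, and the estimate $\mathcal E=O(F)$ is uniform. Fix a large $X$ and suppose that $\nu$ is very large. By \eqref{convex}, $(|u|^2)_{xx}\ge c\nu|u|^2$ for $|x|\le X+1$, with $c>0$ independent of $\nu$.

At an end where \eqref{tail} applies, it gives $u|_{s=X}\neq0$ and $\int_X^{X+1}|u|^2ds\le C|u|^2|_{s=X}$, with $C$ independent of $\nu$. If $(|u|^2)_s\ge0$ at $s=X$, then $|u|^2$ grows at least like $\cosh[\sqrt{c\nu}(s-X)]$ on this interval, a contradiction. Hence $(|u|^2)_x>0$ at $x=-X$, and for $\mu=0$ also $(|u|^2)_x<0$ at $x=X$.

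For $\mu>\omega_c$ we have $\Re V<0$ on $[X,\infty)$, so $(|u|^2)_x\le0$ at $X$ by convexity and decay. In both cases the two signs contradict the convexity of $|u|^2$ on $[-X,X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{disc} and \eqref{range} we may fix $m\ge1$, $r_+$ and $b<r_+$. Let $a_*=(r_+^2-br_+)^{1/2}$ be the extremal spin, and let $\mathcal U\subset[0,a_*]$ be the set of spins with a growing mode. It is relatively open by Lemma~\ref{persist}, and $0\notin\mathcal U$. It therefore suffices to show that $\mathcal U$ contains each of its limit points $a<a_*$.

Let $a_j\to a$ carry growing modes. By Lemmas~\ref{disc} and \ref{bounded} we may assume $(\omega_j,\Lambda_j)\to(\omega,\Lambda)$, where $\Lambda$ is an eigenvalue of the limiting operator $L$. If $\Im\omega>0$, then $a\in\mathcal U$ by continuity. If $\omega$ is real and nonzero, then $u_H$ is outgoing, contrary to Proposition~\ref{real}.

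It remains to exclude $\omega=0$. In this case $\Lambda=\ell(\ell+1)\ge2$. At infinity,
\[
\mathcal E/F=i\Im\Lambda_j+\eta+(2a_jm\omega_jA-a_j^2m^2)/\Delta ,
\]
which has modulus at most $1/4$ for $x\ge X$ when $X$ and $j$ are large. The solutions $u_H$ converge locally together with their derivatives. By \eqref{tail} and Fatou's lemma, their limit $u$ satisfies
\[
\int_X^\infty\big(|u_x|^2+F|u|^2\big)dx<\infty .
\]
By \eqref{flux} the integrand is at least $2\omega_c\sqrt F\sim2\omega_c/x$, so $a=0$. Then $\eta=(g-b)/r>0$ and $u_{xx}=F(\Lambda+\eta)u$, with $u\to1$ and $u_x\to0$ at the horizon. Hence $u_x$ is positive and increasing, and the integral diverges. This contradiction completes the proof.
\end{proof}

\subsection{Quasibound states and superradiant instabilities}

In this subsection the black hole is subextremal, $a>0$ and $m\ge1$. A \emph{cloud} is a pair $(\ell,\mu)$ with $\mu>\omega_c$ for which $u_H$ decays at infinity when $\omega=\omega_c$ and $\Lambda=\Lambda_\ell$. Define
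\begin{equation}\label{muc}
\mu_c^2=\sup_f\frac{\omega_c^2\int U|f|^2-\mathcal D[f]}{\int\Sigma|f|^2},\qquad
U=\frac{(r^2-r_+^2)^2}{\Delta}-\frac{(r_+^2+a^2\cos^2\theta)^2}{a^2\sin^2\theta},
\end{equation}
where $f\neq0$ runs over smooth functions with compact support in $(r_+,\infty)\times(0,\pi)$. The supremum is finite by \eqref{geom}. Test functions spreading to infinity show that it is at least $\omega_c^2$.

\begin{theorem}\label{thm2}
Growing modes of azimuthal number $m$ exist if and only if $0<\mu<\mu_c$. More precisely:
\begin{enumerate}
\item[(i)] The number $\mu_c$ exceeds $\omega_c$ and is the largest cloud mass. It belongs to a cloud with $\ell=m$ and no nodes.
\item[(ii)] For $\mu>\omega_c$, the number of growing modes, counted with multiplicity, is finite and equals the number of clouds with mass greater than $\mu$.
\item[(iii)] For $0<\mu\le\omega_c$ and every $\ell\ge m$, there are growing modes $(\omega_n,\Lambda_\ell(\omega_n))$ for all large integers $n$. With $M_n=M+|h|\ln n$, they satisfy, as $n\to\infty$,
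\begin{equation}\label{spectrum}
\mu-\Re\omega_n=\frac{\mu^3M_n^2}{2n^2}\,[1+o(1)],\qquad
\Im\omega_n=\frac{\mu^3M_n^2}{4\pi n^3}\,\big[\ln(1+Z_\ell)+o(1)\big].
\end{equation}
Here $Z_\ell$ is the amplification factor at $\omega=\mu$, defined in \eqref{Z}. It is finite, positive for $\mu<\omega_c$, and zero for $\mu=\omega_c$.
\end{enumerate}
\end{theorem}

The first sentence follows from (i)--(iii) and Theorem~\ref{thm1}.

\begin{proof}[Proof of (i) and (ii)]
\emph{Large masses.} We use a positivity argument of the kind in \cite{Beyer}. For a growing mode, the polynomial \eqref{pencil} has a positive leading coefficient and a nonreal root. Hence
\[
0<\mathcal P(\omega_c)=\int(\omega_c^2U-\mu^2\Sigma)|f|^2-\mathcal D[f].
\]
The function $f$ decays exponentially in $|x|$ and is $O(\sin^m\theta)$ at the axis, so the inequality survives a cutoff. Thus $\mu<\mu_c$.

\emph{Crossing at a cloud.} Near a cloud $(\ell,\mu_0)$, set $\Lambda=\Lambda_\ell(\omega,\mu^2)$, so that $W$ is holomorphic in $(\omega,\mu^2)$. Normalize $u_\infty=u_H=u$ at the cloud. This function is real and tends to $1$ at the horizon. Let a dot denote a parameter derivative. Integrating $(u\dot u_x-u_x\dot u)_x=-\dot Vu^2$ from the two ends gives
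\[
\dot W=i\dot\omega+\int_{\mathbb R}\dot Vu^2dx .
\]
The integral converges because $\sigma=0$ implies $\dot V=O(F)$ at the horizon. Now $\partial_\omega V$ is real. Also $\partial_{\mu^2}V=-F(r^2+\partial_{\mu^2}\Lambda_\ell)<0$, since $L$ increases with $\mu^2$. Thus $\partial_\omega W=c_1+i$ and $\partial_{\mu^2}W=-c_2$, with $c_1$ real and $c_2>0$. So $W$ has exactly one zero $\omega(\mu)$ nearby, this zero is simple, and
\begin{equation}\label{cross}
\frac{d\,\Im\omega}{d\mu^2}\Big|_{\mu_0}=-\frac{c_2}{1+c_1^2}<0 .
\end{equation}
For $\mu$ near $\mu_0$, it is a growing mode exactly when $\mu<\mu_0$.

\emph{Counting.} Let $\mu$ range over a compact interval in $(\omega_c,\infty)$. By Lemmas~\ref{disc} and \ref{bounded}, the growing modes lie in a bounded set. Every cloud is a limit of growing modes by \eqref{cross}, so only finitely many $\ell$ have clouds in the interval. Since $\partial_{\mu^2}W\ne0$, there are finitely many such clouds.

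For $|\omega|\le\omega_c<\mu$ we have $\Re(\omega^2-\mu^2)<0$, so $u_\infty$ continues across the real axis as a decaying solution. A real limit of growing modes therefore has zero flux. By \eqref{flux} it has $\omega=\omega_c$, and so it is a cloud.

With Lemma~\ref{persist} and \eqref{cross}, this shows that the number $N(\mu)$ of growing modes is finite. It also shows that, for every $\mu_0>\omega_c$, $N=N(\mu_0)$ slightly above $\mu_0$, while slightly below $\mu_0$ it exceeds $N(\mu_0)$ by the number of clouds of mass $\mu_0$. Since $N=0$ for $\mu\ge\mu_c$, this proves (ii). It follows too that no cloud is heavier than $\mu_c$.

\emph{The nodeless cloud.} Take $\omega=\omega_c$ and $\ell=m$, so that $u_H$ is real. The set of $\mu$ for which $u_H$ has a zero is open. It contains $\omega_c$, because then $V\ge c/x$ at large $x$ with $c>0$. It is bounded, because $V<0$ everywhere for large $\mu$. Let $\mu_1>\omega_c$ be its supremum. At $\mu_1$ we have $u_H>0$.

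If this solution did not decay, it would have $\partial_xu_H>0$ at some point beyond which $V<0$ for all masses near $\mu_1$. Then $u_H$ would have no zero for those masses, contrary to the choice of $\mu_1$. Thus $(m,\mu_1)$ is a nodeless cloud, and $\mu_1\le\mu_c$.

Its wave function $f_0=RS$ is positive. For any test function $f$, integration by parts gives
\[
\mathcal D[f]+\int(\mu_1^2\Sigma-\omega_c^2U)|f|^2=\int f_0^2\big(\Delta|(f/f_0)_r|^2+|(f/f_0)_\theta|^2\big)\ge0 .
\]
Hence $\mu_c\le\mu_1$, which proves (i).
\end{proof}

For $\mu\le\omega_c$ the continuous spectrum meets the closed half disc of Lemma~\ref{disc}, and the counting argument fails. We construct the modes directly, by a controlled version of the WKB picture of \cite{ZE} in which the overtone number is the large parameter.

\begin{proof}[Proof of (iii)]
\emph{Step 1: the threshold.} For $\omega$ near $\mu$ and $\Lambda=\Lambda_\ell(\omega)$,
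\begin{equation}\label{far}
V=\omega^2-\mu^2+p(x)+\varepsilon,\qquad p=\mu^2g(r)/r,\qquad \varepsilon=O(x^{-2}),\qquad \Im\varepsilon=O(|\Im\omega|x^{-2}).
\end{equation}
At large $x$ we have $p\ge c/x$, $xp_x/p\to-1$ and $p_{xx}=O(p/x^2)$. Fix $x_0>0$ beyond which $-3/2\le xp_x/p\le-1/2$.

At $\omega=\mu$ the Liouville--Green error integrand is $O(x^{-3/2})$. So there are solutions $u_\pm\sim p^{-1/4}\exp(\pm i\int_{x_0}^x\sqrt p)$, with the corresponding asymptotics for their derivatives \cite[Ch.~6]{Olver}. Write $u_H=c_-u_-+c_+u_+$. Proposition~\ref{real} gives $c_-\ne0$, and \eqref{flux} gives
\begin{equation}\label{Z}
Z_\ell\equiv\frac{|c_+|^2}{|c_-|^2}-1=\frac{\omega_c-\mu}{|c_-|^2}\ge0 .
\end{equation}

\emph{Step 2: scales.} Define $x_n\to\infty$, $\kappa_n>0$, $T_n$ and $d_n$ by
\[
p(x_n)=\kappa_n^2,\qquad \int_{x_0}^{x_n}\sqrt{p-\kappa_n^2}\,dx=n\pi,\qquad T_n=\int_{x_0}^{x_n}\frac{dx}{\sqrt{p-\kappa_n^2}},\qquad d_n=|p_x(x_n)|^{-1/3}.
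\]
The ratio $p(\tau x_n)/\kappa_n^2$ tends to $1/\tau$, and lies between $\tau^{-1/2}$ and $\tau^{-3/2}$ on the range of integration. Dominated convergence gives $n\pi\sim\frac\pi2\kappa_nx_n$ and $T_n\sim\frac\pi2x_n/\kappa_n$. Also $\kappa_n^2x_n\sim\mu^2g(x_n)$. It follows that $\ln x_n\sim2\ln n$, so $g(x_n)\sim2M_n$, and
\begin{equation}\label{scales}
\kappa_n\sim\frac{\mu^2M_n}{n},\qquad T_n\sim\frac{\pi n}{\kappa_n^2},\qquad \frac{d_n}{x_n}=O(n^{-2/3}),\qquad \frac{d_n^2}{T_n}=O(n^{-1/3}).
\end{equation}
Set
\begin{equation}\label{zeta}
\omega^2=\mu^2-\kappa_n^2+2\zeta/T_n ,\qquad \Re\omega>0,
\end{equation}
with $\zeta$ in a compact subset of $\mathbb C$. For large $n$ we have $\Re\omega^2<\mu^2$, so $u_\infty$ exists. We show that, with a normalization holomorphic in $\zeta$,
\begin{equation}\label{limit}
(-1)^nu_\infty\to e^{i(\zeta-\pi/4)}u_-+e^{-i(\zeta-\pi/4)}u_+
\end{equation}
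together with the $x$ derivative, locally uniformly in $x$ and $\zeta$.

\emph{Step 3: the turning point.} Put $s=(x-x_n)/d_n$. By \eqref{scales}, $d_n^2V\to-s$ locally uniformly. For large $n$ we also have $\Re V<0$ on all of $s\ge1$, so $|u_\infty|$ decreases there by \eqref{convex}.

Scale the Cauchy data in $s$ at $s=0$ to unit length. Every subsequential limit is then a nonzero solution of Airy's equation bounded for $s\ge1$, hence a multiple of $\mathrm{Ai}$. Since $\mathrm{Ai}(0)\ne0$, we may normalize $u_\infty(x_n)=2\sqrt{\pi d_n}\,\mathrm{Ai}(0)$. This normalization is holomorphic in $\zeta$, and $u_\infty/(2\sqrt{\pi d_n})\to\mathrm{Ai}(s)$ in $C^1_{\rm loc}$.

\emph{Step 4: the oscillatory region.} Use units with $r_+=1$. Fix a large $X$ and let $I=[X,x_n-Xd_n]$. Put $q_0=p-\kappa_n^2$, $q=q_0+2\zeta/T_n$ and
\[
\Theta(x)=\frac23X^{3/2}-\frac\pi4+\int_x^{x_n-Xd_n}\sqrt q .
\]
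By \eqref{scales}, $q/q_0\to1$ uniformly on $I$. Hence $\sqrt q=\sqrt{q_0}+\zeta[1+o(1)]/(T_n\sqrt{q_0})$, and $\Im\Theta$ is bounded independently of $X$ for large $n$. Over $[x_n-Xd_n,x_n]$, the integral of $\sqrt{q_0}$ tends to $\frac23X^{3/2}$, and that of $1/\sqrt{q_0}$ is $O(d_n^2)=o(T_n)$. Therefore
\begin{equation}\label{phase}
\Theta(X)=n\pi+\zeta-\frac\pi4-\int_{x_0}^X\sqrt p+o(1).
\end{equation}

Let $\varrho=\min(x,x_n-x)$. On $I$ we have $|q_x|\le Cq_0/\varrho$, $|q_{xx}|\le Cq_0/\varrho^2$ and $|\varepsilon|\le C/\varrho^2$. Moreover $q_0\ge c/x$ for $x\le x_n/2$, and $q_0\ge c\varrho/d_n^3$ for $x\ge x_n/2$. So the Liouville--Green error integral obeys
\[
\int_I\left(\frac{|q_{xx}|}{|q|^{3/2}}+\frac{|q_x|^2}{|q|^{5/2}}+\frac{|\varepsilon|}{|q|^{1/2}}\right)dx\le C\int_I\frac{dx}{\varrho^2\sqrt{q_0}}=O(X^{-1/2}).
\]
Variation of constants in the basis $q^{-1/4}e^{\pm i\Theta}$ and Gronwall's inequality show that the two coefficients of $u_\infty$ change by $O(X^{-1/2})$ across $I$. At the right endpoint both equal $1+O(X^{-3/2})+o(1)$, by Step~3 and the asymptotics of $\mathrm{Ai}(-X)$ and $\mathrm{Ai}'(-X)$.

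By \eqref{phase}, the Cauchy data of $(-1)^nu_\infty$ at $X$ are bounded. Every subsequential limit solves the threshold equation, and its coefficients in the basis $u_\pm$ are within $O(X^{-1/2})$ of those in \eqref{limit}. Since $X$ is arbitrary, \eqref{limit} follows.

\emph{Step 5: the zeros.} By \eqref{limit}, $(-1)^nW$ converges locally uniformly in $\zeta$ to a nonzero constant times
\[
c_+e^{i(\zeta-\pi/4)}-c_-e^{-i(\zeta-\pi/4)} .
\]
As $c_\pm\neq0$, this function has a zero $\zeta_*$, and $\Im\zeta_*=\frac14\ln(1+Z_\ell)$. Hurwitz's theorem gives zeros $\zeta_n\to\zeta_*$ of $W$. Equations~\eqref{scales} and \eqref{zeta} then give \eqref{spectrum}. For $\mu<\omega_c$ these modes grow.

For $\mu=\omega_c$ we must still find the sign of $\Im\omega_n$. Fix a large $X$. The flux $J(\omega)=\Im(\bar u_H\partial_xu_H)|_{x=X}$ is smooth in $\omega$ and is given by \eqref{flux} on the real axis. Hence $J(\omega_n)=\mu-\Re\omega_n+O(|\Im\omega_n|)$, which is positive for large $n$ by \eqref{spectrum}. On the other hand, decay at infinity and \eqref{far} give
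\[
J(\omega_n)=\int_X^\infty\Im V\,|u_H|^2dx=\Im\omega_n\int_X^\infty\big[2\Re\omega_n+O(x^{-2})\big]|u_H|^2dx .
\]
The last integral is positive, so $\Im\omega_n>0$.
\end{proof}

For $h=0$, parts (i) and (ii) prove the conjecture of \cite{SR} quoted in the Introduction, and \eqref{spectrum} has the familiar hydrogenic form. For $h<0$, the binding energies and growth rates of high overtones carry an extra factor proportional to $\ln^2n$.

Theorem~\ref{thm2} also fixes the meaning of the phase diagram in \cite{LYK}. The curve $\mu_cM=0.4$ of fundamental clouds is the exact stability boundary for all modes with $m=1$, whatever their multipole and overtone. However, every point with $a>0$ on the stable side of that curve has infinitely many growing modes for each $m\ge\mu/\Omega_H$.

Finally we determine how large the critical mass can be.

\begin{theorem}\label{thm3}
The ratio $\mu_c/(m\Omega_H)$ is nondecreasing in $m$. As $m\to\infty$ it tends to $\beta$, where
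\begin{equation}\label{beta}
\beta^2=\sup_{r>r_+}\frac1{r^2}\left[\frac{(r^2-r_+^2)^2}{\Delta}-\frac{r_+^4}{a^2}\right].
\end{equation}
The supremum of $\beta$ over the rotating subextremal black holes with $h\le0$ is $2\sqrt2-1$. Thus
\[
m\Omega_H<\mu_c\le\beta\,m\Omega_H\le(2\sqrt2-1)\,m\Omega_H ,
\]
and the last constant is optimal.
\end{theorem}

\begin{proof}
After dividing \eqref{muc} by $\omega_c^2$, the only dependence on $m$ is in the term $-\mathcal D[f]/\omega_c^2$, which increases to zero. So $\mu_c^2/\omega_c^2$ is nondecreasing, with limit $\sup_f\int U|f|^2/\int\Sigma|f|^2=\sup U/\Sigma$. This supremum is positive. At fixed $r$, the equator maximizes $U$ and minimizes $\Sigma$, which gives \eqref{beta}.

Put $\xi=r_+/r<1$. By \eqref{geom} and the Cauchy--Schwarz inequality, the function in \eqref{beta} is at most
\[
\frac{2(1+\xi)^2}{1+\alpha}-\frac{\xi^2}{\alpha}\le\big[\sqrt2(1+\xi)-\xi\big]^2\le(2\sqrt2-1)^2 .
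\]
For sharpness, fix $r_+$ and $\alpha=1/(2\sqrt2-1)$, and let $b\uparrow(1-\alpha)r_+$. The function in \eqref{beta} converges pointwise to its extremal counterpart, for which $\Delta\sim\frac12(1+\alpha)(r-r_+)^2$ at the horizon. As $r\to r_+$, that counterpart tends to $8/(1+\alpha)-1/\alpha=(2\sqrt2-1)^2$.
\end{proof}

For Kerr, maximizing \eqref{beta} gives
\[
\beta^2=1+\frac{\alpha(1+\alpha)}{(1+\sqrt{1-\alpha^2})^2}<3,
\]
which is Hod's bound \cite{HodBound}. In that case Theorem~\ref{thm3} proves the approach to the bound found by WKB methods in \cite{HodWKB}, and the monotonicity observed numerically in \cite{RRB}. With hair, fields of mass $\mu>\sqrt3\,m\Omega_H$ can be unstable, which is impossible on any subextremal Kerr black hole.

\section{Conclusions}\label{sec4}

We have determined when a scalar field has growing modes on the rotating Horndeski black hole with $h\le0$.

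A massless field has none, for any spin up to and including the extremal one. In the subextremal case it has no QNM of nonzero real frequency either. This turns the numerical evidence of \cite{LYK} for the fundamental modes with $\ell\le1$ into a theorem for all modes.

A massive field of azimuthal number $m\geq1$ on a rotating subextremal black hole has growing modes exactly when its mass is below that of the nodeless cloud. Their number is infinite for $\mu\le m\Omega_H$, and above this value it equals the number of heavier clouds. Once all $m$ are allowed, no rotating subextremal member of the family is stable for any $\mu>0$. The hair adds logarithms to the spectrum of high overtones and raises the optimal bound on $\mu_c/(m\Omega_H)$ from $\sqrt3$ to $2\sqrt2-1$.

These results concern separated modes of a test field on a fixed metric. They do not give decay estimates for general massless solutions. They also do not give the fastest growth rate, and the instabilities with large $m$ may be far too slow to matter astrophysically. Massive fields at extremality, the case $h>0$, and perturbations of the metric and of the Horndeski field are not treated here.

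\end{document}
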